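\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\att}{\mathrm{att}}
\newcommand{\jum}{\mathrm{jum}}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
{\Large\textbf{Short proofs of structural results on tetravalent\\[2pt] half-arc-transitive graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\hrule
\begin{abstract}
Let $G$ be a half-arc-transitive group of automorphisms of a tetravalent graph, with radius $r$ and attachment number $a<r$. Ramos Rivera and \v Sparl proved that the loosely or antipodally attached quotient constructed by Maru\v si\v c and Praeger is a quotient by a cyclic normal subgroup of $G$, after a possible enlargement of $G$ when $a=2$. Their proof depends on a parameter called the alternating jump and on several earlier structure theorems.

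A short and self-contained proof is given which needs neither. It rests on the observation that the order of a suitable rotation does not change in passing from an alternating cycle to an adjacent one. The same observation, together with a monodromy argument, gives a short proof of their criterion for arc-transitivity in the case that $a$ does not divide $r$.
\end{abstract}
\hrule

\section{Introduction}

All graphs considered here are finite, simple and connected. A group $G\leq\aut(\G)$ is \emph{half-arc-transitive} on a graph $\G$ if it is transitive on the vertices and on the edges, but not on the arcs (ordered pairs of adjacent vertices). We then call $\G$ a \emph{$G$-half-arc-transitive} graph. Such a group has two orbits on arcs, and each of them is a $G$-invariant orientation of $\G$. In particular the valency is even, as Tutte~\cite{Tutte} observed, and the first nontrivial case is valency four.

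For this valency Maru\v si\v c~\cite{Mar98} introduced the \emph{$G$-alternating cycles}, whose edges point alternately forwards and backwards. They have a common length $2r$, and any two of them that meet do so in the same number $a$ of vertices. The numbers $r=\rad_G(\G)$ and $a=\att_G(\G)$ are the \emph{$G$-radius} and the \emph{$G$-attachment number}. The graph is \emph{loosely}, \emph{antipodally} or \emph{tightly $G$-attached} if $a$ equals $1$, $2$ or $r$, respectively. The tightly attached graphs are known (see~\cite{Mar98,MarPra99,Spa08}). For $a<r$, Maru\v si\v c and Praeger~\cite{MarPra99} found a $G$-invariant partition $\B$ for which the quotient graph $\G_\B$ is loosely or antipodally attached. A different reduction, by means of normal quotients, was later developed by Al-bar, Al-kenani, Muthana, Praeger and Spiga~\cite{AlBar16}.

The main theorem of Ramos Rivera and \v Sparl~\cite[Theorem~5.6]{RS} connects the two reductions: $\B$ is the set of orbits of a cyclic normal subgroup of $G$, provided that $G$ is enlarged by a central involution in one exceptional case. To prove it they introduce the alternating jump, establish its arithmetic properties, and use them to compute how many steps a given automorphism rotates each alternating cycle. They also rely on two results of~\cite{MarPra99}, one on vertex-stabilizers and one on the structure of $\G_\B$. We know of no other proof. A second theorem~\cite[Theorem~6.5]{RS} concerns the question of Poto\v cnik and \v Sparl~\cite{PotSpa17} of whether $\G$ must be arc-transitive when $a\nmid r$. It gives a positive answer for $a>4$ unless the alternating jump equals $a/2-1$.
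\medskip

In this paper we give simpler proofs of both theorems, in their full strength. For the first (see Theorem~\ref{the:quotient}) we keep from~\cite{RS} the plan of following a rotation from one alternating cycle to the next. However, we record only its \emph{order}, which can be read off from the vertices that the two cycles share (see Lemma~\ref{le:order}). This removes the alternating jump and the vertex-stabilizers from the argument. Describing $\B$ by ordered pairs of alternating cycles makes the comparison of kernels immediate, and the structure of $\G_\B$ is obtained as a consequence instead of being quoted. The two accompanying results on kernels, \cite[Theorems~5.2 and~5.5]{RS}, are proved along the way (see Theorems~\ref{the:kernel} and~\ref{the:allkernels}).

For the second (see Theorem~\ref{the:andivr}) we construct, as in~\cite{RS}, a square root of a rotation. The proof in~\cite{RS} uses a preliminary bipartiteness lemma and a double labeling of the vertices, defined by cases. We replace these by one congruence attached to a closed walk, in the manner of the usual monodromy argument for covering spaces. It also shows that the condition given in~\cite{RS} for the existence of the square root is necessary.

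\section{Preliminaries}
\label{sec:pre}

From now on $\G$ is a tetravalent $G$-half-arc-transitive graph with one of its two $G$-invariant orientations, $r=\rad_G(\G)$ and $a=\att_G(\G)$. Automorphisms act on the right. The only results we quote are the following facts from~\cite[Section~2]{Mar98}, which are needed to define $r$ and $a$. The alternating cycles partition the edge set and have a common length $2r\geq4$. Each vertex $v$ lies on exactly two of them: a cycle $C^+(v)$ containing the two edges with tail $v$, and a cycle $C^-(v)$ containing the two edges with head $v$. Two distinct alternating cycles have either no vertices or $a$ vertices in common.

In the latter case the cycles $C$ and $C'$ are \emph{adjacent}, and the set $C\cap C'$ of their common vertices is an \emph{attachment set}. The attachment sets form a partition $\A$ of $V(\G)$. With this adjacency the alternating cycles are the vertices of the graph $\Alt_G(\G)$ of~\cite{PotSpa17}, which is connected because $\G$ is. We call $v$ a \emph{tail} of $C^+(v)$ and a \emph{head} of $C^-(v)$, so that tails and heads alternate along each alternating cycle.

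An automorphism \emph{fixes} a cycle if it maps this subgraph onto itself. It then acts on the cycle as a rotation (possibly trivial) or as a reflection, and this action is determined by the images of any three vertices. Since every vertex lies on just two alternating cycles, we have:
\begin{equation}
\label{eq:fix}
\text{if $g\in G$ fixes $C$ and maps some vertex of $C\cap C'$ into $C\cap C'$, then $g$ fixes $C'$.}
\end{equation}
The next lemma is well known (see~\cite{Mar98,MarPra99}); we include the proof.

\begin{lemma}
\label{le:basic}
Let $C=(u_0,u_1,\ldots,u_{2r-1})$ be an alternating cycle and $G_C$ its stabilizer in $G$.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] The group induced by $G_C$ on $C$ is dihedral of order $2r$. It consists of the rotations through an even number of steps and the reflections in vertices.
\item[{\rm(ii)}] The number $\ell=2r/a$ is an integer, and the attachment set containing $u_i$ is $\{u_j\colon j\equiv i\pmod{\ell}\}$.
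\end{itemize}
\end{lemma}

\begin{proof}
An element of $G$ taking an edge of $C$ to an edge of $C$ fixes $C$, so $G_C$ is transitive on the $2r$ edges of $C$. It takes tails to tails, and the only symmetries of $C$ that do so are the $2r$ listed in (i). This proves (i). By (i) and~\eqref{eq:fix}, an attachment set $C\cap C'$ is invariant under the reflection of $C$ in each of its vertices. Its vertices are therefore equally spaced along $C$, which proves (ii).
\end{proof}

\begin{construction}[\cite{MarPra99}]
\label{cons:quot}
Place two vertices $u$ and $v$ in the same \emph{block} if $C^+(u)=C^+(v)$ and $C^-(u)=C^-(v)$, and let $\B$ be the set of blocks. The graph $\G_\B$ has vertex set $\B$, two blocks being adjacent if an edge of $\G$ joins them.
\end{construction}

Let $d=\mathrm{lcm}(2,\ell)$. In the notation of Lemma~\ref{le:basic}, the block containing $u_i$ is $\{u_j\colon j\equiv i\pmod d\}$. This is how the blocks are defined in~\cite[Construction~5.4]{RS}, where $d$ is written as $2s$. Since $\ell$ is even exactly when $a\mid r$, every block has size
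$$
k=\frac{2r}{d}=\begin{cases} a & \text{if } a\mid r,\\ a/2 & \text{if } a\nmid r.\end{cases}
$$

If $a<r$, then $\ell\geq3$. The two neighbors of a vertex $v$ on either of its alternating cycles then lie in different attachment sets, and neither of them lies on the other alternating cycle through $v$. Hence:
\begin{equation}
\label{eq:five}
\text{if $a<r$, then a vertex and its four neighbors lie in five different blocks.}
\end{equation}

Finally, suppose that $a=2$ and $r$ is even, and let $\tau$ interchange the two vertices of each attachment set (compare~\cite[Proposition~7]{PotSpa17}). By Lemma~\ref{le:basic}(ii), $\tau$ acts on every alternating cycle as the $r$-step rotation, so it is an automorphism of $\G$ preserving the orientation. It centralizes $G$, because $G$ permutes the attachment sets. Thus if $\tau\notin G$, the group $G\times\langle\tau\rangle$ is half-arc-transitive and has the same alternating cycles and blocks as $G$.

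\section{The kernels and the quotient graph}
\label{sec:kernel}

In this section we prove the main theorem. The essential step is the following lemma. Note that the orbits of a rotation of order $k$ of an alternating cycle are exactly the blocks on that cycle. Such a rotation is through a multiple of $d$ steps, so by Lemma~\ref{le:basic}(i) it is induced by an element of $G$.

\begin{lemma}
\label{le:order}
Let $a\geq3$. If $\gamma\in G$ acts on one alternating cycle as a rotation of order $k$, then it acts in this way on every alternating cycle.
\end{lemma}

\begin{proof}
As $\Alt_G(\G)$ is connected, it suffices to pass from a cycle $C$ with this property to an adjacent cycle $C'$. The blocks in $C\cap C'$ are orbits of $\gamma$, so $\gamma$ fixes $C'$ by~\eqref{eq:fix} and has an orbit of size $k$ on it. We therefore only have to exclude that $\gamma$ reflects $C'$. In that case $k\leq2$, and $a\geq3$ forces $a=4$ and $k=2$. The blocks on $C'$ are then antipodal pairs, so $\gamma$ takes all four vertices of $C\cap C'$ to their antipodes on $C'$. But a reflection takes at most two vertices to their antipodes.
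\end{proof}

Let $K$ be the kernel of the action of $G$ on $\Alt_G(\G)$, and let $K_G(\G_\B)$ and $K_G(\A)$ be the kernels of its actions on $\G_\B$ and on $\A$. We first compare these three groups and then determine them.

\begin{theorem}[{\cite[Theorem~5.5]{RS}}]
\label{the:allkernels}
We have $K=K_G(\G_\B)$. If $a<2r$, then also $K=K_G(\A)$.
\end{theorem}

\begin{proof}
For $g\in G$ we have $C^\pm(vg)=C^\pm(v)g$. Hence $g$ keeps every vertex in its block if and only if it fixes every alternating cycle. Clearly $K\leq K_G(\A)$. Conversely, the vertex set of an alternating cycle $C$ is a union of attachment sets, so for $g\in K_G(\A)$ the cycles $C$ and $Cg$ share $2r$ vertices. If $a<2r$, this gives $Cg=C$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{RS}}]
\label{the:kernel}
The group $K$ is as follows.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] If $a<r$, then $K$ is cyclic of order $k$ and its orbits are the blocks, except that $K$ is trivial when $a=2$, $r$ is even and $\tau\notin G$.
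\item[{\rm(ii)}] If $a=2r$ or $a=r>2$, then $K$ is dihedral of order $2r$.
\item[{\rm(iii)}] If $a=r=2$, then $\G$ is the lexicographic product $C_n[2K_1]$ for some $n$, and $K$ embeds in $\ZZ_2^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a<r$. Since $K$ fixes every block, \eqref{eq:five} shows that an element of $K$ fixing a vertex fixes its neighbors, and hence is trivial. So $K$ acts semiregularly on each block, and $|K|\leq k$. If $a\geq3$, Lemma~\ref{le:order} provides an element of order $k$ in $K$. If $a=1$, or if $a=2$ and $r$ is odd, then $k=1$. If $a=2$ and $r$ is even, then $k=2$ and semiregularity gives $K=G\cap\langle\tau\rangle$. This proves (i).

Now let $a\geq r$, so that $d=2$. An alternating cycle $C$ then carries just two blocks, its tails and its heads. The group $G_C$ fixes both, so by~\eqref{eq:fix} it fixes each cycle adjacent to $C$. By connectedness, $K=G_C$. If $a\geq3$, an element of $K$ fixing one alternating cycle pointwise fixes at least three vertices of each adjacent cycle, and so fixes that cycle pointwise as well. Thus $K$ is faithful on $C$, and (ii) follows from Lemma~\ref{le:basic}(i). If $a=r=2$, each alternating cycle is a $K_{2,2}$ joining two blocks of size $2$, and each block lies on two such cycles. So $\G\cong C_n[2K_1]$ with $n=|\B|$, and (iii) follows since $K$ fixes each block.
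\end{proof}

\begin{theorem}[{\cite[Theorem~5.6]{RS}}]
\label{the:quotient}
Let $\G$ be a tetravalent $G$-half-arc-transitive graph with $G$-radius $r$ and $G$-attachment number $a\neq2r$. If $a=2$, $r$ is even and $\tau\notin G$, take $G\times\langle\tau\rangle$ in place of $G$. Then either $\G$ is tightly $G$-attached, or $a<r$ and the following hold.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] The normal subgroup $K_G(\G_\B)$ is cyclic, of order $a$ if $a\mid r$ and of order $a/2$ if $a\nmid r$, and its orbits are the members of $\B$.
\item[{\rm(ii)}] The graph $\G_\B$ is tetravalent and $\bar G$-half-arc-transitive, where $\bar G=G/K_G(\G_\B)$. It is loosely $\bar G$-attached if $a\mid r$, and antipodally $\bar G$-attached if $a\nmid r$.
\end{itemize}
\end{theorem}

\begin{proof}
As $a$ is a proper divisor of $2r$, either $a=r$ or $a<r$. Assume the latter. Then (i) is given by Theorems~\ref{the:allkernels} and~\ref{the:kernel}(i).

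By~\eqref{eq:five} and the transitivity of $K$ on each block, $\G_\B$ is tetravalent and the edges between two adjacent blocks form a single $K$-orbit. These edges therefore have the same direction and lie on the same alternating cycle. So $\G_\B$ inherits an orientation. The group $\bar G$ preserves it and acts faithfully, vertex-transitively and edge-transitively, hence half-arc-transitively. The alternating cycles of $\G$ project to cycles of length $d\geq 4$, which are alternating and partition the edges of $\G_\B$. These are thus the $\bar G$-alternating cycles. The projections of two adjacent cycles $C$ and $C'$ meet in the blocks contained in $C\cap C'$. There are $a/k$ such blocks, that is, one if $a\mid r$ and two if $a\nmid r$.
\end{proof}

\section{The case $\boldsymbol{\att_G(\G)\nmid\rad_G(\G)}$}
\label{sec:andivr}

In this section we assume that $a\nmid r$ and $a>4$. Thus $\ell$ is odd, $a$ is even and $d=2\ell$. The alternating jump appears in the statement to be proved, so we recall its definition from~\cite{RS}. Write $C^+(v)=(u_0,\ldots,u_{2r-1})$ and $C^-(v)=(v_0,\ldots,v_{2r-1})$ with $u_0=v_0=v$. Let $q_t$ and $q_h$ be the least nonnegative integers with $v_{q_t\ell}\in\{u_\ell,u_{-\ell}\}$ and $u_{q_h\ell}\in\{v_\ell,v_{-\ell}\}$. The \emph{alternating jump} is $q=\jum_G(\G)=\min\{q_t,q_h\}$.

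For an alternating cycle $C$, let $R_C$ be the group of rotations of $C$ through multiples of $\ell$ steps. Its elements are permutations of the vertices of $C$ and need not extend to automorphisms of $\G$. It is cyclic of order $a$ and acts regularly on each attachment set on $C$. Since $C$ has no preferred direction, numbers of steps are determined only up to sign. The next lemma collects what we need from~\cite[Lemmas~3.1, 3.2 and~6.1]{RS}, and the reflection used in its proof comes from there.

\begin{lemma}
\label{le:jump}
We have $1\leq q\leq a/2$ and $q^2\equiv\pm1\pmod a$. If $C$ and $C'$ are adjacent, then a $j\ell$-step rotation of $C$ agrees on $C\cap C'$ with a unique element of $R_{C'}$, and this element is a $\pm qj\ell$-step rotation.
\end{lemma}

\begin{proof}
Let $C=(u_0,\ldots,u_{2r-1})$ and $C'=(v_0,\ldots,v_{2r-1})$ with $u_0=v_0$, and define a permutation $f$ of $\ZZ_a$ by $u_{i\ell}=v_{f(i)\ell}$. An element of $G$ reflecting $C$ in $u_{i\ell}$ fixes $C'$ and interchanges the distinct vertices $u_{(i-1)\ell}$ and $u_{(i+1)\ell}$. It therefore reflects $C'$ in $u_{i\ell}$ too, and so $f(i-1)+f(i+1)=2f(i)$. Hence $f(i)=ci$ for a unit $c$ of $\ZZ_a$, and the $j\ell$-step rotation of $C$ agrees on $C\cap C'$ with the $cj\ell$-step rotation of $C'$.

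It follows that $\pm c$ depends only on the ordered pair $(C,C')$, and that the pair $(C',C)$ gives $\pm c^{-1}$. As $\ell$ is odd, $C\cap C'$ contains both tails and heads of $C$. So every ordered pair of adjacent cycles has the form $(C^+(v),C^-(v))$, and $G$ is transitive on these pairs. Thus $\pm c$ is the same for all of them, and $c^{-1}=\pm c$. Both $q_t$ and $q_h$ are then the integer between $1$ and $a/2$ that is congruent to $\pm c$.
\end{proof}

We can now prove~\cite[Theorem~6.5]{RS}. That theorem consists of the implications from (ii) and from (iii) to (i) below, together with the conclusion on arc-transitivity.

\begin{theorem}
\label{the:andivr}
Let $\G$ be a tetravalent $G$-half-arc-transitive graph with $G$-radius $r$, $G$-attachment number $a$ and alternating jump $q$, where $a\nmid r$ and $a>4$. The following are equivalent.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] Some $\rho\in\aut(\G)$ fixes every alternating cycle and rotates one of them through $2r/a$ steps.
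\item[{\rm(ii)}] $q=1$ or $\Alt_G(\G)$ is bipartite.
\item[{\rm(iii)}] $q\neq a/2-1$ or $\Alt_G(\G)$ is bipartite.
\end{itemize}
If these conditions hold, then $\G$ is arc-transitive.
\end{theorem}

\begin{proof}
Let $\rho_0$ be an $\ell$-step rotation of an alternating cycle $C_0$. For a walk $C_0,C_1,\ldots,C_n$ in $\Alt_G(\G)$, Lemma~\ref{le:jump} determines rotations $\rho_i\in R_{C_i}$ such that $\rho_{i-1}$ and $\rho_i$ agree on $C_{i-1}\cap C_i$. We say that the walk \emph{carries} $\rho_0$ to $\rho_n$. The latter is a $\pm q^n\ell$-step rotation. So if the walk is closed, then $\rho_n=\rho_0^m$ for some $m\in\ZZ_a$, and
\begin{equation}
\label{eq:m}
m=\pm1\ \text{ if $n$ is even},\qquad m=\pm q\ \text{ if $n$ is odd}.
\end{equation}

Assume (iii). By Lemma~\ref{le:order} there is a $\gamma\in G$ that acts on $C_0$ as $\rho_0^2$ and on every alternating cycle as a rotation. Two rotations of a cycle that agree at a vertex are equal, so by induction $\gamma$ acts on $C_i$ as $\rho_i^2$. For a closed walk this gives $\rho_0^{2m}=\rho_0^2$, whence
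$$
m=1\quad\text{or}\quad m=1+a/2.
$$
Since $a>4$, we have $1+a/2\neq\pm1$ in $\ZZ_a$. By~\eqref{eq:m}, the second possibility thus requires that $n$ be odd and $q=a/2-1$, which (iii) excludes. So every closed walk from $C_0$ carries $\rho_0$ to itself. Retracing a step undoes its effect, and therefore all walks from $C_0$ to a cycle $C$ carry $\rho_0$ to the same rotation $\rho_C$. The rotations $\rho_C$ agree on common vertices, so together they define a map $\rho$ on $V(\G)$. It permutes each attachment set and takes edges to edges. Hence it is an automorphism, and (i) holds.

Assume (i), and choose $C_0$ and $\rho_0$ so that $\rho$ acts on $C_0$ as $\rho_0$. Since $a\geq3$, induction shows that $\rho$ acts as $\rho_i$ on $C_i$ along any walk. So $m=1$ for every closed walk, and by~\eqref{eq:m} an odd closed walk can exist only if $q=1$. This proves (ii), and (ii) implies (iii) because $a>4$.

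Finally, as $\ell$ is odd, $\rho$ takes the tails of $C_0$ to its heads. It thus takes an arc in one $G$-orbit to an arc in the other, and $\langle G,\rho\rangle$ is arc-transitive.
\end{proof}

We end with a comment on the question of Poto\v cnik and \v Sparl, which is not settled here. Their own result~\cite[Theorem~2]{PotSpa17} covers the case $4\nmid a$. What remains is the case $a=4$, and the case in which $a>4$, $q=a/2-1$ and $\Alt_G(\G)$ is not bipartite. In the second of these, Theorem~\ref{the:andivr} shows that the automorphism $\rho$ cannot exist. A positive answer there would require either a different automorphism or a proof that no such graphs occur, which is the subject of~\cite[Question~6.4]{RS}.

\end{document}
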